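\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oF}{\overline F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short proof of Kevei's extension of the
Kesten--Grincevi\v{c}ius--Goldie theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $X$ solve $X \stackrel{\mathcal{D}}{=} AX+B$, with $A \geq 0$ and
$\E|B|^\nu<\infty$ for some $\nu>\kappa$. Kevei found the exact tail of $X$ in
two situations beyond the Kesten--Grincevi\v{c}ius--Goldie theorem:
(i) $\E A^\kappa=1$ and $\E A^\kappa\log_+A=\infty$; (ii) $\E A^\kappa<1$.
We give a short, self-contained proof of these results. Dominated convergence
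replaces the key renewal theorem, and a moment identity shows that the constant
is positive. The strong renewal theorem needed in (i) is proved from scratch,
by Fourier inversion for a high convolution power of the renewal measure and
an identity that lowers the power by one.
\end{abstract}

\section{Introduction and results}

This note concerns the tail of the solution of the perpetuity equation
\begin{equation} \label{eq:perp}
X \stackrel{\mathcal{D}}{=} AX+B,
\end{equation}
in which $X$ is independent of the pair $(A,B)$. Our standing assumptions are
\begin{equation} \label{eq:standing}
\begin{gathered}
A \geq 0, \quad \theta := \E A^\kappa \in (0,1], \quad \E|B|^\nu<\infty
\quad \text{for some } 0<\kappa<\nu, \\
\text{and the law of $\log A$ given $A>0$ is nonarithmetic.}
\end{gathered}
\end{equation}
Limits are taken at $+\infty$ unless we say otherwise.

If $\theta=1$ and $\E A^\kappa\log_+A<\infty$, then $x^\kappa\p\{X>x\}$
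converges. This is the theorem of Kesten \cite{Kesten}, Grincevi\v{c}ius
\cite{Grinc} and Goldie \cite{Goldie}; see \cite{BDM} for its history and
applications. Kevei \cite{Kevei} showed that a slowly varying correction appears
when the logarithmic moment is infinite, and also when $\theta<1$, provided that
the law of $A$ is regular enough. Our purpose is to give a simpler proof of his
theorems.

The regularity conditions are imposed on the tilted law $F$ of $\log A$. This
law and its renewal measure are
\[
F(\dd y)=\theta^{-1}\,\E[A^\kappa;\ \log A\in\dd y], \qquad
U=\sum_{n=0}^\infty\theta^nF^{*n}.
\]
Write $\oF(x)=F((x,\infty))$ and $m(x)=\int_0^x\oF(y)\,\dd y$. In the first case
the assumption is
\begin{equation} \label{eq:ass1}
\theta=1,\quad \oF \text{ is regularly varying with index } -\alpha,\
\alpha\in(0,1], \quad m(\infty)=\infty,
\end{equation}
supplemented, only if $\alpha\leq1/2$, by the Caravenna--Doney condition
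\begin{equation} \label{eq:CD}
\lim_{\delta\downarrow0}\limsup_{x\to\infty}\ x\oF(x)
\int_{((1-\delta)x,\,x-1)}\frac{F(\dd y)}{(x-y)\,\oF(x-y)^2}=0.
\end{equation}
The requirement $m(\infty)=\infty$ says that $\E A^\kappa\log_+A=\infty$, which
is the setting of \cite{Kevei}. It is automatic for $\alpha<1$, and when it fails
one is back in the classical theorem. The function $m$ of \cite{Kevei} differs
from ours by a bounded term, which has no effect on the limits below. Put
\[
C_\alpha=\frac1{\Gamma(\alpha)\Gamma(2-\alpha)},\qquad
c_\pm=\frac1\kappa\,\E\big[(AX+B)_\pm^\kappa-(AX)_\pm^\kappa\big],
\]
where $x_\pm=\max\{\pm x,0\}$. The main result is Theorem 1 of \cite{Kevei}.

\begin{theorem} \label{th:main}
Suppose that (\ref{eq:standing}) and (\ref{eq:ass1}) hold, and also (\ref{eq:CD})
if $\alpha\leq1/2$. Then the solution of (\ref{eq:perp}) satisfies
\[
m(\log x)\,x^\kappa\,\p\{X>x\}\to C_\alpha c_+,\qquad
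m(\log x)\,x^\kappa\,\p\{X\leq-x\}\to C_\alpha c_-.
\]
If $\p\{B=0\}<1$, then $c_++c_->0$.
\end{theorem}

The condition $\p\{B=0\}<1$ is the case $x=0$ of the usual requirement that
$\p\{Ax+B=x\}<1$ for all $x$.

We turn to the second case. Call a measurable, eventually positive function $r$
\emph{long-tailed} if $r(t+s)\sim r(t)$ for every $s\in\R$, that is, if
$r(\log x)$ is slowly varying. The law $F$ is \emph{locally subexponential} if,
for every interval $\Delta=(0,h]$, the function $x\mapsto F(x+\Delta)$ is
long-tailed and $F^{*2}(x+\Delta)\sim2F(x+\Delta)$. The next statement is
Theorem 3 of \cite{Kevei}, without the additional hypothesis
$\sup_{y>x}F(y+\Delta)=O(F(x+\Delta))$ made there.

\begin{theorem} \label{th:def}
Suppose that (\ref{eq:standing}) holds with $\theta<1$ and that $F$ is locally
subexponential. Let $g(x)=F((x,x+1])$. Then the solution of (\ref{eq:perp})
satisfies
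\[
\frac{x^\kappa\,\p\{X>x\}}{g(\log x)}\to\frac{\theta\,c_+}{(1-\theta)^2},\qquad
\frac{x^\kappa\,\p\{X\leq-x\}}{g(\log x)}\to\frac{\theta\,c_-}{(1-\theta)^2}.
\]
If $\p\{B=0\}<1$, then $c_++c_->0$.
\end{theorem}

Theorems 2 and 4 of \cite{Kevei}, on the maximum equation, come at no extra cost.

\begin{theorem} \label{th:max}
Under the hypotheses of Theorem \ref{th:main} or Theorem \ref{th:def}, the
corresponding limit for $\p\{X>x\}$ holds for the solution of
$X\stackrel{\mathcal{D}}{=}AX\vee B$, with $c_+$ replaced by
$\kappa^{-1}\E[(AX_+\vee B_+)^\kappa-(AX_+)^\kappa]$. This constant is positive
if $\p\{B>0\}>0$.
\end{theorem}

The only earlier proof known to us is the one in \cite{Kevei}; the arithmetic
analogue \cite{Kevei2} follows the same scheme. It has three substantial
ingredients, and we replace each of them.

The first is the strong renewal theorem with infinite mean. It is due to Garsia
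and Lamperti \cite{GL} and Erickson \cite{Eri} for $\alpha>1/2$, and to Caravenna
and Doney \cite{Car, Doney, CD} for $\alpha\leq1/2$. Kevei adapts the proof in
\cite{Car}, which rests on the local limit theorem, local large deviation bounds,
and a decomposition according to the number of big jumps. We use none of these.
For large $j$ the Fourier transform of $U^{*j}$ is integrable after rescaling, so
the local asymptotics of $U^{*j}$ can be read off directly. We then descend to
$j=1$ by the identity
\begin{equation} \label{eq:key}
y\,U^{*j}(\dd y)=j\,\big(G*U^{*(j+1)}\big)(\dd y),\qquad G(\dd y)=yF(\dd y).
\end{equation}
Condition (\ref{eq:CD}) is just what is needed to discard the edge of this
convolution. One argument covers all $\alpha\in(0,1]$. The idea of a backward
induction is taken from \cite{Car, CD}, where it runs over the weights $n^\ell$ in
$\sum_n n^\ell F^{*n}$. Differentiating a transform, as in (\ref{eq:key}), is an
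old device; see Chover, Ney and Wainger \cite{CNW}. The Fourier step is in the
tradition of \cite{GL, Eri} and \cite[Chapter 10]{Breiman}. We have not seen
these tools combined in this way before.

The second ingredient is a key renewal theorem for each of the two cases, applied
to a smoothed, directly Riemann integrable function. We keep the renewal equation
of Grincevi\v{c}ius and Goldie, and their idea of averaging and then using
monotonicity. But we average over an interval and let the average fall on $U$,
after which dominated convergence suffices.

The third is the positivity of $c_++c_-$, obtained in \cite{Kevei} from a
symmetrization inequality and the tail of the maximum of a random walk. We derive
it in a few lines from an identity for $\E|X|^s$. In the classical case such an
identity was used for this purpose, together with analytic continuation, by
Guivarc'h \cite[Section 7.2]{Gui}; a different short argument for that case is in
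\cite{BD}.

Apart from basic Fourier analysis, we quote only three facts on regular variation
\cite[Section 1.5]{BGT}. If $R$ is regularly varying with index $\beta$, then
$R(xs)/R(x)\to s^\beta$ locally uniformly in $s>0$ (uniform convergence theorem).
For each $\varepsilon>0$ and all large $x,y$ we have
$R(y)/R(x)\leq2\max\{(y/x)^{\beta+\varepsilon},(y/x)^{\beta-\varepsilon}\}$
(Potter's bounds). Finally, under (\ref{eq:ass1}) the function $m$ is regularly
varying with index $1-\alpha$ and $x\oF(x)/m(x)\to1-\alpha$ (Karamata's theorem).

\section{Proofs}

Throughout, $\Delta=(0,h]$ with $0<h\leq1$, and $c,C$ denote positive constants
that may change from line to line. We say that a signed measure $\mu$ has an
\emph{exponential moment} if $\int e^{\varepsilon|s|}|\mu|(\dd s)<\infty$ for some
$\varepsilon>0$.

Since $A$ is not constant, Jensen's inequality gives $\E A^s<1$ for $0<s<\kappa$.
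Let $\varphi(z)=\int e^{-zy}F(\dd y)$ for $0\leq\re z<\kappa$. Then
$\theta\varphi(\lambda)=\E A^{\kappa-\lambda}<1$ for $0<\lambda<\kappa$. Hence the
measures $U_j=U^{*j}$ have absolutely convergent transforms
\begin{equation} \label{eq:Laplace}
\int e^{-zy}\,U_j(\dd y)=(1-\theta\varphi(z))^{-j},\qquad 0<\re z<\kappa.
\end{equation}
In particular, the restrictions of $F$ and $U_j$ to any half-line $(-\infty,K]$
have an exponential moment.

We shall use the following form of Breiman's lemma \cite{Breiman65} several times.

\begin{lemma} \label{lem:dom}
Let $r$ be long-tailed. Let $w$ be measurable and bounded on every half-line
$(-\infty,K]$, with $w(t)/r(t)\to L\in\R$. If $\mu$ has an exponential moment, then
\[
\frac1{r(t)}\int w(t-s)\,\mu(\dd s)\to L\,\mu(\R).
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. By Potter's bounds there is a $t_0$ such that
$|w(t-s)|\leq Ce^{\varepsilon|s|}r(t)$ whenever $t\geq t_0$ and $t-s\geq t_0$. The
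same bound holds if $t\geq t_0>t-s$, because then
$|w(t-s)|\leq Cr(t_0)\leq Ce^{\varepsilon(t-t_0)}r(t)$. Now apply dominated
convergence.
\end{proof}

All we need to know about $U$ is that, for some long-tailed $r$,
\begin{equation} \label{eq:local}
U(t+\Delta)\sim h\,r(t)\qquad\text{for } h=1,\tfrac12,\tfrac13,\ldots
\end{equation}
In the Appendix we prove this with $r=C_\alpha/m$ in the setting of Theorem
\ref{th:main}, and with $r=\theta(1-\theta)^{-2}g$ in the setting of Theorem
\ref{th:def}. Thus a single implicit renewal theorem serves both cases.

\begin{theorem} \label{th:implicit}
Assume (\ref{eq:standing}) and (\ref{eq:local}). Let $X$ be independent of $A$, let
$Z=AX$, and let $Y$ have the same law as $X$. Suppose that $\E X_+^s<\infty$ for
$0<s<\kappa$ and that $\E|Y_+^\gamma-Z_+^\gamma|<\infty$ for some $\gamma>\kappa$.
Then
\[
\frac{x^\kappa\,\p\{X>x\}}{r(\log x)}\to\frac1\kappa\,\E[Y_+^\kappa-Z_+^\kappa],
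\]
and the same holds for $\p\{X\geq x\}$. Moreover, $s\mapsto\E[Y_+^s-Z_+^s]$ is
differentiable at $\kappa$.
\end{theorem}

\begin{proof}
Define
\[
f(t)=e^{\kappa t}\p\{X>e^t\},\qquad
\psi(t)=e^{\kappa t}\big(\p\{Y>e^t\}-\p\{Z>e^t\}\big).
\]
For $0<s\leq\gamma$ we have $|Y_+^s-Z_+^s|\leq1+|Y_+^\gamma-Z_+^\gamma|$, so
Fubini's theorem shows that
\begin{equation} \label{eq:Mellin}
\int e^{(s-\kappa)t}\psi(t)\,\dd t=\frac1s\,\E[Y_+^s-Z_+^s],
\end{equation}
with absolute convergence. Hence $\psi(t)\,\dd t$ has an exponential moment, and
(\ref{eq:Mellin}) is differentiable at $s=\kappa$.

By independence, $f=\psi+\theta F*f$. For $0<\lambda<\kappa$ the function $f$ lies
in $L^1(e^{-\lambda t}\dd t)$, and on this space convolution with $\theta F$ has
norm at most $\theta\varphi(\lambda)<1$. Therefore $f=U*\psi$ almost everywhere.
Integrating over $t+\Delta$ and using (\ref{eq:local}) and Lemma \ref{lem:dom}, we get
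\[
\frac1{h\,r(t)}\int_t^{t+h}f(v)\,\dd v
=\frac1{h\,r(t)}\int U(t-s+\Delta)\,\psi(s)\,\dd s\to\int\psi(s)\,\dd s.
\]
Since $e^{-\kappa t}f(t)$ is nonincreasing,
\[
\frac{e^{-\kappa h}}h\int_t^{t+h}f(v)\,\dd v\leq f(t)\leq
\frac{e^{\kappa h}}h\int_{t-h}^tf(v)\,\dd v.
\]
Divide by $r(t)$, let $t\to\infty$ and then $h\to0$. This gives
$f(t)/r(t)\to\int\psi$, and (\ref{eq:Mellin}) identifies the limit. The last
display is also valid with $e^{\kappa t}\p\{X\geq e^t\}$ in the middle.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:def}]
Let $(A_n,B_n)$ be independent copies of $(A,B)$, and let $\Pi_n=A_1\cdots A_n$,
$\Pi_0=1$. For $0<s<\kappa$ we have $\E A^s<1$, so $\sum_{n\geq1}\Pi_{n-1}|B_n|$
converges in $L^s$, by Minkowski's inequality if $s\geq1$ and by subadditivity if
$s<1$. Also $\Pi_n\to0$ in probability. Iterating (\ref{eq:perp}), we see that its
unique solution is $\sum_{n\geq1}\Pi_{n-1}B_n$, and that $\E|X|^s<\infty$ for
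$0<s<\kappa$.

Let $Y=AX+B$ and $Z=AX$. Fix $s\in(0,\kappa)$ with $s>\kappa-1$. Then choose
$\gamma\in(\kappa,\nu)$ so close to $\kappa$ that $\gamma\leq s+1$ and
$q:=\kappa(\gamma-s)/(\kappa-s)\leq\nu$. We have
\[
|Y_\pm^\gamma-Z_\pm^\gamma|\leq C\big(|B|^\gamma+|Z|^s|B|^{\gamma-s}\big).
\]
This is clear if $|Z|\leq2|B|$. Otherwise the mean value theorem gives the bound
$C|Z|^{\gamma-1}|B|\leq C|Z|^s|B|^{\gamma-s}$. By independence and H\"older's
inequality,
\[
\E\,|Z|^s|B|^{\gamma-s}\leq
\E|X|^s\,(\E A^\kappa)^{s/\kappa}\,(\E|B|^q)^{1-s/\kappa}<\infty.
\]
So Theorem \ref{th:implicit} applies to $X$ and to $-X$, which gives both limits.

It remains to prove positivity. The function $D(s)=\E[|Y|^s-|Z|^s]$ is
differentiable at $\kappa$, and $D(\kappa)=\kappa(c_++c_-)\geq0$. For $0<s<\kappa$,
\[
\frac{D(s)}{\kappa-s}=\frac{1-\E A^s}{\kappa-s}\;\E|X|^s.
\]
The fraction on the right tends to infinity as $s\uparrow\kappa$. This is obvious
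if $\theta<1$. Under (\ref{eq:ass1}) its limit is $\int yF(\dd y)=\infty$, by
monotone convergence. If $D(\kappa)=0$, then the left-hand side stays bounded, so
$\E|X|^s\to0$. By Fatou's lemma $X=0$ a.s., and then $B=0$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
Now iteration gives $X\stackrel{\mathcal{D}}{=}\sup_{n\geq1}\Pi_{n-1}B_n\geq0$,
which is dominated by the same series. For $Y=AX\vee B$ and $Z=AX$ we have
$0\leq Y^\nu-Z^\nu\leq|B|^\nu$, so Theorem \ref{th:implicit} applies. If the
constant vanishes, the argument above yields $X=0$ a.s., that is, $B\leq0$ a.s.
\end{proof}

\section{Appendix}

Here we give complete proofs of (\ref{eq:local}) in the two cases.

\subsection{Strong renewal theorem}

Put
\[
a(x)=\frac{x}{\Gamma(2-\alpha)\,m(x)},\qquad b_j(x)=\frac{a(x)^j}x,\qquad
u_j(x)=U_j(x+\Delta).
\]
On $(0,\infty)$ the function $a$ is positive and continuous. It is nondecreasing
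because $m$ is concave, and it is regularly varying with index $\alpha$. The case
$j=1$ of the next theorem is (\ref{eq:local}) with $r=C_\alpha/m$.

\begin{theorem} \label{th:SRT}
Under the hypotheses of Theorem \ref{th:main}, for all $j\geq1$ and $0<h\leq1$,
\begin{equation} \label{eq:SRT}
u_j(x)\sim\frac{h}{\Gamma(j\alpha)}\,b_j(x).
\end{equation}
\end{theorem}

\begin{proof}
Let $\rho$ be the measure on $[0,\infty)$ with $\rho([0,s])=s^{1-\alpha}$ for
$s>0$. For $\alpha=1$ this is the unit mass at $0$.

\medskip\noindent
\emph{Step 1. The transform near zero.} We first check the Abelian estimate
\begin{equation} \label{eq:Abel}
a(x)\big(1-\varphi(\zeta/x)\big)\to\zeta^\alpha
\qquad\text{uniformly for } |\zeta|=1,\ \re\zeta>0.
\end{equation}
The negative half-line contributes $O(1/x)$ to $1-\varphi(\zeta/x)$. Integrating by
parts on the positive half-line, we get
\[
\frac{x}{m(x)}\big(1-\varphi(\zeta/x)\big)
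=\zeta\int_0^\infty e^{-\zeta s}p_x(s)\,\dd s+O\Big(\frac1{m(x)}\Big),
\qquad p_x(s)=\frac{x\oF(xs)}{m(x)}.
\]
Since $\int_0^sp_x=m(xs)/m(x)\to s^{1-\alpha}$, the measures $p_x(s)\,\dd s$
converge weakly to $\rho$ on each interval $[0,K]$, where the functions
$e^{-\zeta s}$ are bounded and equicontinuous. As $p_x$ decreases to $0$, another
integration by parts bounds the integral over $(K,\infty)$ by $2p_x(K)$, which tends
to $2(1-\alpha)K^{-\alpha}$. The latter bound also holds for $\rho$. So the
right-hand side converges uniformly to
$\zeta\int e^{-\zeta s}\rho(\dd s)=\Gamma(2-\alpha)\zeta^\alpha$, which proves
(\ref{eq:Abel}).

By the regular variation of $a$, the limit in (\ref{eq:Abel}) holds for every fixed
$\zeta$ with $\re\zeta>0$. We also need a lower bound. Since $F$ is nonarithmetic,
the continuous function $1-\varphi$ has no zero other than $0$ in the rectangle
$0\leq\re z\leq\kappa/2$, $|\im z|\leq T$. Together with (\ref{eq:Abel}), this gives
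$|1-\varphi(z)|\geq c/a(1/|z|)$ in that rectangle for $\re z>0$, where $c$ depends on
$T$. By Potter's bounds, for all large $x$ and all $|s|\leq Tx$,
\begin{equation} \label{eq:lower}
a(x)\,\Big|1-\varphi\Big(\frac{1+is}x\Big)\Big|
\geq c\,\frac{a(x)}{a(x/|1+is|)}\geq c\,|1+is|^{\alpha/2}.
\end{equation}

\medskip\noindent
\emph{Step 2. Large $j$.} Let $j>2/\alpha$. For $x>1/\kappa$ consider the finite
measure
\[
\mu_x(\dd y)=b_j(x)^{-1}e^{-y/x}\,U_j(x+\dd y).
\]
The Fej\'er density $k(y)=(1-\cos y)/(\pi y^2)$ has characteristic function
$\tau(t)=(1-|t|)_+$, and
$e^{i\xi y}k(y)=\frac1{2\pi}\int\tau(\xi+t)e^{-ity}\,\dd t$ for $\xi\in\R$. Using
(\ref{eq:Laplace}) and substituting $t=s/x$, we obtain
\[
\int e^{i\xi y}k(y)\,\mu_x(\dd y)=\frac1{2\pi}\int
\tau\Big(\xi+\frac sx\Big)\,e^{1+is}
\Big[a(x)\Big(1-\varphi\Big(\frac{1+is}x\Big)\Big)\Big]^{-j}\dd s.
\]
The integrand vanishes for $|s|>(|\xi|+1)x$, so (\ref{eq:lower}) supplies the
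integrable majorant $C|1+is|^{-j\alpha/2}$. The limit is therefore
\[
\frac{\tau(\xi)}{2\pi}\int\frac{e^{1+is}}{(1+is)^{j\alpha}}\,\dd s
=\frac{\tau(\xi)}{\Gamma(j\alpha)},
\]
by the inversion formula for the gamma density at the point $1$. By L\'evy's
continuity theorem, $k(y)\mu_x(\dd y)$ converges weakly to
$k(y)\,\dd y/\Gamma(j\alpha)$. Since $k$ is continuous and positive on $[0,1]$, it
follows that $\mu_x(\Delta)\to h/\Gamma(j\alpha)$. This is (\ref{eq:SRT}).

\medskip\noindent
\emph{Step 3. From $j+1$ to $j$.} The regularity condition is used in the form
\begin{equation} \label{eq:eta}
\eta(\delta):=\limsup_{x\to\infty}\frac1{b_1(x)}
\int_{((1-\delta)x,\,x-1)}b_2(x-y)\,F(\dd y)\to0\qquad\text{as }\delta\downarrow0.
\end{equation}
For $\alpha\leq1/2$ this is (\ref{eq:CD}), because $a\oF$ is bounded away from $0$
and $\infty$ on $[1,\infty)$. For $\alpha>1/2$ it is automatic. Indeed, $b_2$ then
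has positive index $2\alpha-1$, so for $\delta\leq1/2$ and large $x$ the integral is
at most $2b_2(\delta x)\oF(x/2)\leq Cb_2(\delta x)/a(x)$. Hence
$\eta(\delta)\leq C\delta^{2\alpha-1}$. Keeping only $y\in t+\Delta$ in
(\ref{eq:eta}), with $x=t+3$, we also see that $F(t+\Delta)=o(b_1(t))$. Thus
\begin{equation} \label{eq:w}
w(t):=(t+1)_+\,F(t+\Delta)=o(a(t)).
\end{equation}

Differentiating (\ref{eq:Laplace}) shows that both sides of (\ref{eq:key}) have the
transform $-j\varphi'(1-\varphi)^{-j-1}$ in the strip $0<\re z<\kappa$. This proves
(\ref{eq:key}). Evaluating it on $x+\Delta$, we get
\begin{equation} \label{eq:split}
(x+O(1))\,u_j(x)=j\int u_{j+1}(x-y)\,G(\dd y)=j\,(I_1+I_2+I_3+I_4),
\end{equation}
where, for a fixed $\delta\in(0,1/2)$, the four terms are the integrals over
\[
(-\infty,0],\qquad(0,(1-\delta)x],\qquad((1-\delta)x,x-1),\qquad[x-1,\infty).
\]
Assume (\ref{eq:SRT}) for $j+1$, and note that
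$b_{j+1}(x)m(x)=a(x)^j/\Gamma(2-\alpha)$.

The two outer terms are negligible by Lemma \ref{lem:dom}. First,
$I_1=O(b_{j+1}(x))=o(a(x)^j)$, since $m(x)\to\infty$. Second, $y\geq x-1$ and
$y+v\in x+\Delta$ force $v\leq2$, so Fubini's theorem and (\ref{eq:w}) give
\[
0\leq I_4\leq\int_{(-\infty,2]}w(x-v)\,U_{j+1}(\dd v)=o(a(x))=o(a(x)^j).
\]
For $1\leq v\leq x$ we have $u_{j+1}(v)\leq Cb_{j+1}(v)\leq Ca(x)^{j-1}b_2(v)$.
Since $y\leq x$ in $I_3$,
\[
\limsup_{x\to\infty}I_3/a(x)^j\leq C\eta(\delta),
\]
with $C$ independent of $\delta$.

The main term is $I_2$. Put $\beta=(j+1)\alpha$ and $y=xs$. Uniformly for
$0\leq s\leq1-\delta$,
\[
\frac{u_{j+1}(x-xs)}{b_{j+1}(x)}\to\frac h{\Gamma(\beta)}\,(1-s)^{\beta-1}.
\]
By Karamata's theorem, for every $s>0$,
\[
\frac{G((0,xs])}{m(x)}=\frac{m(xs)-xs\oF(xs)}{m(x)}\to\alpha\,\rho([0,s]).
\]
Consequently
\[
\frac{I_2}{a(x)^j}\to\frac{h\alpha}{\Gamma(2-\alpha)\Gamma(\beta)}
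\int_{[0,1-\delta]}(1-s)^{\beta-1}\rho(\dd s).
\]
As $\delta\downarrow0$ the last integral tends to
$\Gamma(2-\alpha)\Gamma(\beta)/\Gamma(j\alpha+1)$; this is the beta integral if
$\alpha<1$, and it is trivial if $\alpha=1$. So (\ref{eq:split}) and (\ref{eq:eta})
yield
\[
\frac{x\,u_j(x)}{a(x)^j}\to\frac{hj\alpha}{\Gamma(j\alpha+1)}=\frac h{\Gamma(j\alpha)},
\]
which is (\ref{eq:SRT}) for $j$. Starting from Step 2, we reach every $j\geq1$.
\end{proof}

\subsection{Local subexponentiality}

This subsection is not needed for Theorem \ref{th:main}. For laws on $[0,\infty)$
the result below is due to Asmussen, Foss and Korshunov \cite{AFK}. We use the
standard argument of that theory, with Lemma \ref{lem:dom} taking care of the
negative half-line.

\begin{theorem} \label{th:subexp}
Under the hypotheses of Theorem \ref{th:def}, (\ref{eq:local}) holds with
$r=\theta(1-\theta)^{-2}g$.
\end{theorem}

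\begin{proof}
Fix $h=1/n$, and write $p(x)=F(x+\Delta)$ and $u(x)=U(x+\Delta)$. As $p$ is
long-tailed, $g(x)=\sum_{i=0}^{n-1}p(x+ih)\sim p(x)/h$. So we must show that
$u/p\to\theta/(1-\theta)^2$. Note that $U(\R)=1/(1-\theta)$.

If $v\leq K$ and $y+v\in x+\Delta$, then $y>x-K$. Hence
\[
\int_{y<x-K}p(x-y)\,F(\dd y)\leq F^{*2}(x+\Delta)-\int_{v\leq K}p(x-v)\,F(\dd v),
\]
and Lemma \ref{lem:dom} gives
\begin{equation} \label{eq:sub1}
\limsup_{x\to\infty}\frac1{p(x)}\int_{y<x-K}p(x-y)\,F(\dd y)\leq1+\oF(K).
\end{equation}
Let $u^{(N)}(x)=\sum_{i=0}^N\theta^iF^{*i}(x+\Delta)$, so that $u^{(\infty)}=u$. For
$x\geq0$ and $N\leq\infty$ we have $u^{(N+1)}=\theta F*u^{(N)}$, and therefore
\begin{equation} \label{eq:sub2}
u^{(N+1)}(x)\leq\theta\int_{y<x-K}u^{(N)}(x-y)\,F(\dd y)
+\theta\int_{v\leq K+h}p(x-v)\,U(\dd v).
\end{equation}
By Lemma \ref{lem:dom}, the last integral is asymptotic to $U((-\infty,K+h])\,p(x)$.

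Choose $K>0$ so large that $\theta':=\theta(1+2\oF(K))<1$ and $1/p$ is locally
bounded on $[K,\infty)$. Let $M_N=\sup_{x>K}u^{(N)}(x)/p(x)$. Then $M_0=0$ and
$M_{N+1}\leq\theta'M_N+C$ with $C$ independent of $N$. To see this, use
(\ref{eq:sub1}) and (\ref{eq:sub2}) for $x$ beyond a fixed point, and $u\leq U(\R)$ on
the remaining bounded interval. Thus $L_+:=\limsup u/p$ is finite. Now take $N=\infty$
in (\ref{eq:sub2}), divide by $p(x)$, and let $x\to\infty$ and then $K\to\infty$. We
obtain $L_+\leq\theta L_++\theta/(1-\theta)$.

In the other direction, for $x>2K$,
\[
u(x)\geq\theta\int_{|y|\leq K}u(x-y)\,F(\dd y)+\theta\int_{v\leq K}p(x-v)\,U(\dd v).
\]
By Fatou's lemma, letting $x\to\infty$ and then $K\to\infty$, the number
$L_-:=\liminf u/p$ satisfies $L_-\geq\theta L_-+\theta/(1-\theta)$. Hence
$L_-=L_+=\theta/(1-\theta)^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK}
S.~Asmussen, S.~Foss and D.~Korshunov.
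Asymptotics for sums of random variables with local subexponential behaviour.
\emph{J. Theoret. Probab.} 16 (2003), 489--518.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels.
\emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Breiman65}
L.~Breiman.
On some limit theorems similar to the arc-sin law.
\emph{Theory Probab. Appl.} 10 (1965), 323--331.

\bibitem{Breiman}
L.~Breiman.
\emph{Probability}. Addison-Wesley, 1968.

\bibitem{BD}
D.~Buraczewski and E.~Damek.
A simple proof of heavy tail estimates for affine type Lipschitz recursions.
\emph{Stochastic Process. Appl.} 127 (2017), 657--668.

\bibitem{BDM}
D.~Buraczewski, E.~Damek and T.~Mikosch.
\emph{Stochastic Models with Power-Law Tails: The Equation $X=AX+B$}. Springer, 2016.

\bibitem{Car}
F.~Caravenna.
The strong renewal theorem. arXiv:1507.07502.

\bibitem{CD}
F.~Caravenna and R.~Doney.
Local large deviations and the strong renewal theorem.
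\emph{Electron. J. Probab.} 24 (2019). arXiv:1612.07635.

\bibitem{CNW}
J.~Chover, P.~Ney and S.~Wainger.
Functions of probability measures.
\emph{J. Analyse Math.} 26 (1973), 255--302.

\bibitem{Doney}
R.~A. Doney.
The strong renewal theorem with infinite mean via local large deviations.
arXiv:1507.06790.

\bibitem{Eri}
K.~B. Erickson.
Strong renewal theorems with infinite mean.
\emph{Trans. Amer. Math. Soc.} 151 (1970), 263--291.

\bibitem{GL}
A.~Garsia and J.~Lamperti.
A discrete renewal theorem with infinite mean.
\emph{Comment. Math. Helv.} 37 (1962/63), 221--234.

\bibitem{Goldie}
C.~M. Goldie.
Implicit renewal theory and tails of solutions of random equations.
\emph{Ann. Appl. Probab.} 1 (1991), 126--166.

\bibitem{Grinc}
A.~K. Grincevi\v{c}ius.
One limit distribution for a random walk on the line.
\emph{Lithuanian Math. J.} 15 (1975), 580--589.

\bibitem{Gui}
Y.~Guivarc'h.
Heavy tail properties of stationary solutions of multidimensional stochastic recursions.
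In \emph{Dynamics \& Stochastics}, IMS Lecture Notes Monogr. Ser. 48 (2006), 85--99.

\bibitem{Kesten}
H.~Kesten.
Random difference equations and renewal theory for products of random matrices.
\emph{Acta Math.} 131 (1973), 207--248.

\bibitem{Kevei}
P.~Kevei.
A note on the Kesten--Grincevi\v{c}ius--Goldie theorem.
\emph{Electron. Commun. Probab.} 21 (2016). arXiv:1512.07262.

\bibitem{Kevei2}
P.~Kevei.
Implicit renewal theory in the arithmetic case.
\emph{J. Appl. Probab.} 54 (2017). arXiv:1609.07339.

\end{thebibliography}

\end{document}
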